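# CAUCHY FOLIATIONS WITHOUT TRAPPED SURFACES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We ask whether a slicing of a black hole spacetime has to detect its trapped surfaces. Wald and Iyer found slices of the Schwarzschild solution which detect none, and such slices have been thought to be exceptional. We prove that every globally hyperbolic spacetime is foliated by Cauchy surfaces none of which contains a closed weakly trapped submanifold. These foliations are generic: they contain a set which is open in the $C^0$ topology and dense in $C^1$, and in $W^{2,p}$ for all $p<\infty$. In dimension four we also show that slices without trapped surfaces are dense at the scale-critical regularity $H^{3/2}\times H^{1/2}$, and that containing a trapped surface is an open condition on data in $H^s\times H^{s-1}$ exactly when $s>2$.

**TABLE OF CONTENTS**

1. Introduction.
2. Trapped Submanifolds and Barriers.
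3. The Corrugation Lemma.
4. The Foliation Theorem.
5. First Applications.
6. Deformations of a Single Slice.
7. The Threshold for Stability.

Appendix A. A Logarithmic Cutoff.

## 1. Introduction

A closed spacelike surface is *trapped* if both of its future null expansions are negative. Since Penrose's theorem [P], such surfaces have been the standard sign of gravitational collapse. In practice one looks for them one slice at a time, in the leaves of a chosen foliation. Our subject is the extent to which this search can fail.

Wald and Iyer [WI] showed that it can fail in the Kruskal spacetime. They found Cauchy surfaces which come arbitrarily close to the singularity and have no trapped surface in their past. Dotti [D₁] has since found large regions without trapped surfaces inside other black holes, including Kerr. A method of this kind cannot handle a whole black hole spacetime, because a closed trapped surface lies in the past of some leaf of every Cauchy foliation. This leaves the following.

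**Problem 1:** Which spacetimes admit a Cauchy foliation with no closed trapped surface in any leaf?

Schnetter and Krishnan [SK] raised the question of whether the Wald–Iyer phenomenon is a real obstacle. On heuristic and numerical grounds they suggested that such slices are exceptional, and that a generic Cauchy surface passing through a black hole contains a marginally trapped surface (both expansions $\le 0$, one of them zero). They did not specify a topology.

**Problem 2:** Are slicings without trapped or marginally trapped surfaces exceptional?

To our knowledge Problem 1 has been open even for the Kruskal spacetime. We answer both problems, in every dimension and with no field equation, energy condition or symmetry. Call a function *trapped-free* if none of its level sets contains a properly immersed, weakly future or past trapped submanifold of positive dimension (see Section 2).

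**THEOREM 4.1.** *Every temporal function $t$ can be approximated, in the fine $C^1$ and $W^{2,p}$ topologies ($p<\infty$), by a temporal function $\tau$ which is trapped-free, as are all functions in a fine $C^0$ neighborhood of $\tau$. One can take $\tau=t$ outside a set of arbitrarily small volume. If $t$ is Cauchy, so is $\tau$.*

So the answer to Problem 1 is: every globally hyperbolic spacetime. The answer to Problem 2 is no. In the $C^1$ topology it is the slicings which *do* detect a trapped surface that are nowhere dense. The theorem is false for $p=\infty$ (Remark 4.3).

The proof corrugates the leaves, so that their second fundamental form oscillates with large amplitude. Near each leaf we then build a second time function whose slope oscillates in phase with the corrugation. The product of the two oscillations has a mean value of one sign. This makes the second function strictly concave, and no weakly future trapped submanifold can carry a minimum of it.

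In Sections 6 and 7 we take spacetime dimension four and measure the change of a single slice by the change in its initial data $(\gamma,K)$.

**THEOREM 6.4.** *Every spacelike Cauchy surface is a limit of spacelike Cauchy surfaces containing no weakly future trapped surface, with the data converging in $H^{3/2}\times H^{1/2}$.*

**THEOREM 7.1.** *Containing a closed future trapped surface is an open condition on smooth data in $H^s\times H^{s-1}$ if and only if $s>2$. It fails to be open for $s\le2$ even among Cauchy surfaces of the Kruskal spacetime.*

**Note 1.1. (Low Regularity).** The exponent $3/2$ is the scale-invariant one, and $2$ is the exponent of the bounded $L^2$ curvature theorem [KRS]. Luk and Moschidis [LM] proved that data close to a slice of Minkowski space in $B^{3/2}_{2,1}\times B^{1/2}_{2,1}$ contain no closed embedded trapped surface. Theorem 6.4 produces data without trapped surfaces near arbitrary large data, and with the same development. By Theorem 7.1 this density fails for $s>2$. We do not decide whether it holds for $3/2<s\le 2$.

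**Note 1.2. (Outer Trapped Surfaces).** Our results concern Penrose's two-sided condition, which is the one in the question of [SK]. They do not extend to outer trapped surfaces (Remark 5.3).

**Note 1.3. (Techniques).** The barrier principle of Lemma 2.2 is well known ([MS], [BeS], [D₂]). Adding one rank-one form at a time by a fast oscillation is Nash's method [N]. Section 3 is also close in spirit to holonomic approximation [EM], although the wiggled hypersurfaces of that theorem need not be spacelike. The correction of a Hessian by a large multiple of a normal form is standard, and we use it as in [HL, proof of Theorem B.3]. Logarithmic cutoffs for changing 2-jets along a submanifold appear in [BH].

## 2. Trapped Submanifolds and Barriers

Let $(M,g)$ be a smooth, connected, time-oriented Lorentzian manifold of dimension $N\ge2$ and signature $(-,+,\dots,+)$. Norms and the volume element $dv$ refer to an auxiliary Riemannian metric. The Hessian is that of $g$.

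A covector is **temporal** if it is positive on all future-directed causal vectors. This is an open condition. A smooth function is **temporal** if its differential is. It is **Cauchy temporal** if it also maps every inextendible causal curve onto $\mathbf R$. Its level sets are then spacelike Cauchy surfaces.

We use the following theorem of Bernal and Sánchez [BS₁], [BS₂]. A globally hyperbolic spacetime splits as $\mathbf R\times\Sigma$ with first coordinate $t$ a Cauchy temporal function, and $\{t=0\}$ may be any prescribed smooth spacelike Cauchy surface.

By a **submanifold** $S$ we mean a proper spacelike immersion of a non-empty connected manifold of positive dimension without boundary. It is **closed** if it is compact. For $V\subset M$, the notation $S\cap V$ means the preimage of $V$ in $S$. The mean curvature vector $H=\sum(\nabla_{e_i}e_i)^\perp$ satisfies

$$\Delta_S f=\operatorname{tr}_{TS}\operatorname{Hess}f+df(H)\qquad\text{for } f\in C^\infty(M).\tag{2.1}$$

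**Definition 2.1.** A submanifold is **future trapped** if $H$ is everywhere past-directed and timelike. It is **weakly future trapped** if at each point $H$ is past-directed causal or zero. Reversing time gives the past notions. **Weakly trapped** means weakly future trapped or weakly past trapped.

In codimension two the expansions along the future null normals $\ell_\pm$ are $\theta_\pm=-g(H,\ell_\pm)$. So future trapped means $\theta_\pm<0$, and weakly future trapped means $\theta_\pm\le0$.

**Lemma 2.2.** *Let $S$ be weakly future trapped and $q\in S$. If $df$ is temporal at $q$ and $\operatorname{Hess}f$ is negative definite at $q$, then $f|_S$ does not have a local minimum at $q$.*

**Proof.** We have $df(H)\le 0$ at $q$, so $\Delta_Sf(q)<0$ by (2.1). ∎

**Lemma 2.3.** *Each point of $M$ has a neighborhood containing no closed weakly trapped submanifold.*

**Proof.** Take normal coordinates $y$ at the point, with $dy_1$ temporal there. Near the point, $y_1-\sum y_i^2$ is temporal and has negative definite Hessian. Apply Lemma 2.2 at its minimum on $S$, and then reverse time. ∎

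Fix a cover of $M$ by coordinate balls $B_j$, each with compact closure inside such a neighborhood. Choose it so that $\overline{B_j}\subset U_j$, where $\{U_j\}$ is a locally finite family of open sets, each relatively compact in a chart. Then

$$\text{every weakly trapped submanifold meets some }\partial B_j.\tag{2.2}$$

Indeed, $S$ meets some $B_j$. If it missed $\partial B_j$, it would lie in $B_j$ by connectedness and be closed by properness.

**Definition 2.4.** Let $A$ be a compact subset of an open set $V$. A function $\tau$ **shields $A$ in $V$ with margin $\eta>0$** if, for every weakly future trapped $S$ and every $p\in S\cap A$, there is a point $q\in S\cap V$ with $|\tau(q)-\tau(p)|>\eta$.

In this case,

$$|\tau'-\tau|\le\eta/2\ \text{ on }V\quad\Rightarrow\quad \tau'\text{ is non-constant on every such $S$ which meets }A.\tag{2.3}$$

## 3. The Corrugation Lemma

The order of the quantifiers below matters: the bound $\Lambda$ does not depend on $V$.

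**Lemma 3.1. (The Corrugation Lemma).** *Let $t$ be temporal, and let $U$ be an open set which is relatively compact in a chart. There is a constant $\Lambda$ with the following property. Given $A\subset V\subset U$, with $A$ compact and $V$ open, and given $\epsilon>0$, there exists $h\in C_c^\infty(V)$ with*

$$|h|+|dh|<\epsilon\qquad\text{and}\qquad|\operatorname{Hess}h|\le\Lambda,$$

*such that $\tau=t+h$ is temporal and shields $A$ in $V$ with some positive margin.*

**Proof.** Let $x_1,\dots,x_N$ be the coordinates. We may use the euclidean norm of the chart, and the operator norm for quadratic forms.

*Step 1. The corrugation.* Choose $C\ge1$ with $|\operatorname{Hess}t|\le C$ on $U$. For $j=1,\dots,N$ define successively

$$m_j=C+a_1+\dots+a_{j-1},\qquad \mu_j=\frac1{2Nm_j},\qquad a_j=\frac{2(C+2)}{\mu_j}.\tag{3.1}$$

Set $\Lambda=1+\sum a_j$. Choose $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ on an open set $V'\supset A$. For small $\delta>0$ put

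$$\vartheta_j=\frac{x_j}{\delta^{j}},\qquad \tau_j=t+\chi\sum_{i\le j}a_i\,\delta^{2i}\cos\vartheta_i,\qquad \tau=\tau_N,\qquad h=\tau-t,$$

with $\tau_0=t$. The estimates below are uniform on $V$ as $\delta\to0$. We have $h=O(\delta^2)$, $dh=O(\delta)$ and

$$\operatorname{Hess}h=-\chi\sum_i a_i\cos\vartheta_i\,dx_i^2+O(\delta).$$

So for small $\delta$ the required bounds on $h$ hold and $\tau$ is temporal. On $V'$ we also have

$$\tau-\tau_j=O(\delta^{2j+2}),\qquad d\tau-d\tau_j=O(\delta^{j+1}),\tag{3.2}$$

$$\operatorname{Hess}\tau_j=\operatorname{Hess}\tau_{j-1}-a_j\cos\vartheta_j\,dx_j^2+O(\delta),\qquad|\operatorname{Hess}\tau_{j-1}|\le m_j+O(\delta).\tag{3.3}$$

*Step 2. The second time function.* For $c\in\mathbf R$ define on $V'$

$$W_c=t-c+\sum_{j=1}^N\mu_j\Big\{(\tau_j-c)\cos\vartheta_j-\frac{a_j}{8}\,\delta^{2j}\cos2\vartheta_j\Big\}.$$

We compute at a point of the leaf $\{\tau=c\}$. There $\tau_j-c=O(\delta^{2j+2})$ by (3.2). Hence

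$$W_c=O(\delta^2),\qquad dW_c=\lambda\,dt+O(\delta),\tag{3.4}$$

where $\lambda=1+\sum\mu_j\cos\vartheta_j$ lies in $[\tfrac12,\tfrac32]$.

Now let $v$ be a unit vector with $d\tau(v)=0$. Then $d\tau_j(v)=O(\delta^{j+1})$ by (3.2). The Hessian of $(\tau_j-c)\cos\vartheta_j$, evaluated on $(v,v)$, equals

$$\cos\vartheta_j\operatorname{Hess}\tau_j(v,v)+2\,d\tau_j(v)\,d(\cos\vartheta_j)(v)+(\tau_j-c)\operatorname{Hess}(\cos\vartheta_j)(v,v).$$

The second term is $O(\delta^{j+1}\delta^{-j})$ and the third is $O(\delta^{2j+2}\delta^{-2j})$. By (3.3) the sum is therefore

$$\cos\vartheta_j\operatorname{Hess}\tau_{j-1}(v,v)-a_j\cos^2\vartheta_j\;v_j^2+O(\delta).$$

The other term in the braces contributes $\frac{a_j}2\cos2\vartheta_j\;v_j^2+O(\delta)$. Since $\cos^2\vartheta-\frac12\cos2\vartheta=\frac12$, we obtain

$$\operatorname{Hess}W_c(v,v)=\operatorname{Hess}t(v,v)+\sum_j\mu_j\cos\vartheta_j\operatorname{Hess}\tau_{j-1}(v,v)-\frac12\sum_j\mu_ja_jv_j^2+O(\delta).$$

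By (3.1) and (3.3) this is at most $C+\frac12-(C+2)+O(\delta)$. So for small $\delta$,

$$\operatorname{Hess}W_c(v,v)\le-1\qquad\text{for unit vectors $v$ tangent to }\{\tau=c\}\cap V'.\tag{3.5}$$

*Step 3. Localization.* Choose $r>0$ so that, for each $p\in A$, the closed coordinate ball $D_p$ of radius $r$ about $p$ lies in $V'$. Let $\rho_p=|x-x(p)|^2$. Choose $\beta>0$, independent of $\delta$ and $p$, so small that on $D_p$ we have $\beta|\operatorname{Hess}\rho_p|\le\frac12$ and $\lambda\,dt+\beta\,d\rho_p$ is temporal for all $\lambda\in[\frac12,\frac32]$. These covectors form a compact set. Put

$$F_p=W_{\tau(p)}+\beta\rho_p.$$

Let $\mathcal D$ be the compact set of pairs $(p,q)$ with $p\in A$ and $q\in D_p$. Let $\mathcal L\subset \mathcal D$ be the subset where $\tau(q)=\tau(p)$. By (3.4) and (3.5), we can now fix $\delta$ so small that for all $(p,q)\in\mathcal L$:

(i) $dF_p$ is temporal at $q$;

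(ii) $\operatorname{Hess}F_p$ is negative definite on $\ker d\tau$ at $q$;

(iii) $F_p(q)>F_p(p)$ if $q\in\partial D_p$.

*Step 4. Penalization.* Set

$$G_p=F_p-\kappa\,(\tau-\tau(p))^2.$$

For $(p,q)\in\mathcal L$, the functions $G_p$ and $F_p$ agree to first order at $q$, and $\operatorname{Hess}G_p=\operatorname{Hess}F_p-2\kappa\,d\tau^2$ there. Consider the compact set of triples $(p,q,v)$ with $(p,q)\in\mathcal L$, $|v|=1$ and $\operatorname{Hess}F_p(v,v)\ge0$. By (ii), $d\tau(v)^2$ has a positive lower bound on this set. So for large $\kappa$ we have on $\mathcal L$:

(ii)′ $\operatorname{Hess}G_p$ is negative definite on all of $T_qM$.

The pairs in $\mathcal D$ at which (i), (ii)′ or (iii) fails for $G_p$ form a compact set disjoint from $\mathcal L$. Hence there is an $\eta>0$ such that all three hold for $G_p$ whenever $(p,q)\in\mathcal D$ and $|\tau(q)-\tau(p)|\le\eta$.

Finally, suppose that $S$ is weakly future trapped, $p\in S\cap A$, and $|\tau-\tau(p)|\le\eta$ on $S\cap V$. The function $G_p$ attains a minimum on the compact set $S\cap D_p$. By (iii) the minimum point lies in the interior of $D_p$, so it is a local minimum on $S$. By (i) and (ii)′ this contradicts Lemma 2.2. ∎

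## 4. The Foliation Theorem

**THEOREM 4.1. (The Foliation Theorem).** *Let $t$ be a temporal function on $M$. Let $\epsilon$ and $w$ be positive continuous functions on $M$, and let $1\le p<\infty$. Then there exist a temporal function $\tau$ and a positive continuous function $\eta$ such that:*

(A) $|\tau-t|+|d\tau-dt|<\epsilon$ *on $M$;*

(B) $\displaystyle\int_M|\operatorname{Hess}(\tau-t)|^p\,w\,dv<1$ *and* $\displaystyle\int_{\{\tau\ne t\}}w\,dv<1$;

(C) *every function $\tau'$ with $|\tau'-\tau|\le\eta$ is trapped-free.*

*If $t$ is Cauchy temporal, then so is $\tau$.*

**Proof.** We may assume $\epsilon\le1$. List each sphere $\partial B_j$ of (2.2) twice, once for each time orientation. This gives a sequence $A_1,A_2,\dots$ of compact sets of measure zero. Relabel the neighborhoods so that $A_j\subset U_j$.

Set $t_0=t$, and suppose the temporal function $t_{j-1}$ has been constructed. Apply Lemma 3.1 on $U_j$ to $t_{j-1}$. If $A_j$ is labelled with the reversed time orientation, apply it instead to $-t_{j-1}$ in the reversed spacetime, and change signs back. The lemma first gives a constant $\Lambda_j$. Since $A_j$ has measure zero, we can then choose a neighborhood $V_j\subset U_j$ of $A_j$ with

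$$(1+\Lambda_j)^p\int_{V_j}w\,dv<2^{-jp}.\tag{4.1}$$

The lemma now gives a temporal function $t_j=t_{j-1}+h_j$ which shields $A_j$ in $V_j$, for the designated orientation, with some margin $\eta_j$. We take $h_j$ so small that

$$|h_j|+|dh_j|<2^{-j}\epsilon\qquad\text{and}\qquad|h_j|\le2^{-j}\eta_i/4\quad\text{for all }i<j.\tag{4.2}$$

The sum $\tau=t+\sum h_j$ is locally finite. Near each point $\tau$ agrees with some $t_j$, so it is smooth and temporal. Part (A) follows from (4.2). Part (B) follows from (4.1) and Minkowski's inequality.

By (4.2) we have $|\tau-t_i|\le\eta_i/4$ for every $i$. By local finiteness there is a positive continuous $\eta$ with $\eta\le\eta_i/4$ on each $V_i$. If $|\tau'-\tau|\le\eta$, then $|\tau'-t_i|\le\eta_i/2$ on $V_i$. So (C) follows from (2.2) and (2.3).

Finally, suppose $t$ is Cauchy temporal. Along an inextendible causal curve $\tau$ is strictly increasing and $|\tau-t|<1$, so $\tau$ maps the curve onto $\mathbf R$. ∎

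**Corollary 4.2. (Genericity).** *In the space of temporal functions, or of Cauchy temporal functions, the trapped-free ones contain a set which is open in the Whitney $C^0$ topology and dense in the fine $C^{1,\alpha}$ topology for every $\alpha<1$.*

**Proof.** Take the $C^0$-interior of the set of trapped-free functions. Density follows from Theorem 4.1 with $p>N/(1-\alpha)$ and Morrey's inequality. ∎

**Remark 4.3. (Sharpness).** Neither $p=\infty$ nor $\alpha=1$ is allowed. Suppose a closed future trapped $S$ lies in $\{t=c\}$, and $\tau$ is $C^2$-close to $t$ near $S$. Move $S$ along the gradient lines of $t$ into $\{\tau=c\}$. The result is $C^2$-close to $S$, so it is still future trapped. Thus if some leaf contains a closed trapped surface, then in the Whitney $C^2$ topology both kinds of slicing occur on non-empty open sets.

## 5. First Applications

**Corollary 5.1.** *Every globally hyperbolic spacetime is foliated by smooth spacelike Cauchy surfaces none of which contains a weakly trapped submanifold. One leaf may be taken arbitrarily $C^1$-close to any given smooth spacelike Cauchy surface.*

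**Proof.** Apply Theorem 4.1 to the function of Bernal and Sánchez. ∎

This applies to the whole Kruskal spacetime and to the maximal Cauchy development of Kerr data. It also applies to the Schwarzschild interior $\{r<2m\}$, where every point lies on a trapped sphere.

**Corollary 5.2.** *Every maximal globally hyperbolic solution of the vacuum Einstein equations is the maximal development of smooth data containing no closed weakly trapped surface.*

**Proof.** Such a spacetime is the maximal development of each of its smooth spacelike Cauchy surfaces. ∎

So the requirement that the initial data be free of trapped surfaces, taken by itself, places no restriction on the spacetime.

**Remark 5.3. (Apparent Horizons).** Surfaces with $\theta_+=0$ cannot in general be avoided. Assume the null energy condition, and consider compact slices whose boundary is outer untrapped. Andersson, Mars, Metzger and Simon [AMMS, Theorem 3.1] show that if one slice contains a weakly outer trapped surface homologous to the boundary, then every later slice contains a marginally outer trapped surface. Theorem 4.1 says what happens to these surfaces. On every closed surface with $\theta_+=0$ in a leaf of $\tau$, the other expansion $\theta_-$ takes both signs.

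## 6. Deformations of a Single Slice

From now on $M$ is globally hyperbolic of dimension four, and $\Sigma$ is a smooth spacelike Cauchy surface. Write $M=\mathbf R\times\Sigma$ with $\Sigma=\{t=0\}$, as in Section 2.

Fix a locally finite atlas of $\Sigma$ with a partition of unity $\{\psi_\alpha\}$ of compact supports. The **fine $H^s$ topology** has basic neighborhoods $\{u:\|\psi_\alpha u\|_{H^s}<\epsilon_\alpha\text{ for all }\alpha\}$, with arbitrary $\epsilon_\alpha>0$. In particular, it controls the weighted norms used on asymptotically flat ends.

### Graphs

Let $\Sigma_h$ be the graph of $h\in C^\infty(\Sigma)$. If $h$ is small in the Whitney $C^1$ topology, then $\Sigma_h$ is a spacelike Cauchy surface. Indeed, it is the zero set of the Cauchy temporal function $t-\varphi(t)h$, where $\varphi$ is a fixed cutoff equal to $1$ on $[-1,1]$.

Let $(\gamma_h,K_h)$ be the induced data, pulled back to $\Sigma$. Here $K_h(v,v)=g(\nabla_v\nu,v)$, with $\nu$ the future unit normal. The form $K_h$ is a positive multiple of $-\operatorname{Hess}(t-h)$ restricted to the graph. So in local coordinates

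$$\gamma_h=\Gamma(x,h,\partial h),\qquad K_h=\mathcal N(x,h,\partial h)\,\partial^2h+\Psi(x,h,\partial h),\tag{6.1}$$

where $\Gamma,\mathcal N,\Psi$ are smooth and $\mathcal N$ is a positive scalar.

For a 2-plane $P\subset T\Sigma$, let $k_h(P)$ be the $\gamma_h$-trace of $K_h$ on $P$. A surface in $\Sigma_h$ with mean curvature $H_S$ has $\theta_\pm=k_h(TS)\pm H_S$. Therefore

$$S\subset\Sigma_h\text{ weakly future trapped}\quad\Rightarrow\quad k_h\le0\text{ on the tangent planes of }S.\tag{6.2}$$

**Lemma 6.1.** *Let $\Sigma_h$ be spacelike and $1\le s\le2$. Suppose the functions $u_i$ are supported in a fixed compact set, are bounded in $C^2$, and tend to $0$ in $C^1$ and in $H^{s+1}$. Then $(\gamma_{h+u_i}-\gamma_h,\ K_{h+u_i}-K_h)\to0$ in $H^s\times H^{s-1}$, and uniformly in $P$,*

$$k_{h+u_i}(P)=k_h(P)+\mathcal N(x,h,\partial h)\operatorname{tr}_P\partial^2u_i+o(1).\tag{6.3}$$

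**Proof.** By (6.1), $\gamma_{h+u_i}\to\gamma_h$ uniformly and (6.3) holds. Each component of $K_{h+u}-K_h$, and of $\partial(\gamma_{h+u}-\gamma_h)$, has the form

$$b(x,u,\partial u)\,\partial^2u+c(x,u,\partial u),$$

with $b,c$ smooth and $c(x,0,0)=0$. The functions $b(x,u_i,\partial u_i)$ are uniformly bounded and uniformly Lipschitz. They are therefore uniformly bounded multipliers on $H^{s-1}$. The functions $c(x,u_i,\partial u_i)$ and their gradients are $O(|u_i|+|\partial u_i|+|\partial^2u_i|)$, so they tend to $0$ in $H^1$. ∎

### Walls and Pins

A **pin** is a compact smooth embedded arc in $\Sigma$. A **wall** is a closed connected surface $A\subset\Sigma$, with a Riemannian metric and a collar $A\times(-1,1)$. Denote the collar coordinate by $z$. A plane in the collar is **steep** if it contains a vector $(v',v_z)\ne0$ with $|v_z|\ge|v'|$. The steep planes form a closed set.

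**Lemma 6.2.** *Let $\Sigma_h$ be spacelike, and let $Y$ be a pin or a wall. There is a sequence $u_i$, supported in any given neighborhood of $Y$, which satisfies the hypotheses of Lemma 6.1, with $s=2$ for a pin and $s=3/2$ for a wall. Moreover,*

$$k_{h+u_i}\ge k_h-o(1)\qquad\text{uniformly},\tag{6.4}$$

*and for large $i$:*

(a) *if $Y$ is a pin, then $k_{h+u_i}>0$ on all planes at points of $Y$;*

(b) *if $Y$ is a wall, then $k_{h+u_i}>0$ on all steep planes at points of $Y$.*

**Proof.** We use the functions $f_\epsilon$ and $\phi_\epsilon$ of Appendix A, with $\epsilon\to0$.

For a pin, take coordinates $(y_1,y_2,z)$ with $Y\subset\{y=0\}$, and a cutoff $\zeta(z)\ge0$ equal to $1$ on $Y$. Set $u=\Lambda\,\zeta(z)f_\epsilon(y)$. By Lemma A.1, $u$ is bounded in $C^2$ and tends to $0$ in $C^1$ and $H^3$, and

$$\partial^2u=\Lambda\,\zeta\,\phi_\epsilon\,(dy_1^2+dy_2^2)+o(1).$$

The form $dy_1^2+dy_2^2$ is non-negative with one-dimensional kernel, so it has positive trace on every 2-plane. By (6.3) we get (6.4). By compactness we also get (a), if $\Lambda$ was fixed large enough.

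For a wall, set $u=\Lambda f_\epsilon(z,0)$. This is bounded in $C^2$ and tends to $0$ in $C^1$ and $H^{5/2}$, and $\partial^2u=\Lambda\phi_\epsilon\,dz^2+o(1)$. The form $dz^2$ is non-negative and has positive trace on every steep plane. We conclude as before. ∎

**Lemma 6.3.** *Let $A$ be a wall and $0<\rho<1$. Let $E\subset A$ be a finite set such that every point of $A$ is at distance less than $\rho$ from $E$. Suppose a properly immersed surface $S$ meets $A$ and has no steep tangent plane in $A\times[-\rho,\rho]$. Then $S$ meets $E\times[-\rho,\rho]$.*

**Proof.** Within this layer, the projection of $S$ to $A$ is a local diffeomorphism. Along any curve in $S$ which stays in the layer, $z$ varies by at most the length of the projected curve. Take a point of $S\cap A$, join it to $E$ by a path in $A$ of length $\ell<\rho$, and lift this path to $S$. As long as the lift exists it stays in $S\cap(A\times[-\ell,\ell])$, which is compact. So the whole path lifts, and the endpoint lies in $E\times[-\rho,\rho]$. ∎

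### Density at the Critical Exponent

**THEOREM 6.4.** *There are smooth functions $h$, arbitrarily small in the Whitney $C^1$ topology, such that:*

(A) *$(\gamma_h,K_h)$ is arbitrarily close to the data of $\Sigma$ in the fine $H^{3/2}\times H^{1/2}$ topology;*

(B) *the Cauchy surface $\Sigma_h$ contains no weakly future trapped surface.*

**Proof.** Cover $\Sigma$ by coordinate balls whose closures lie in neighborhoods given by Lemma 2.3. Regard their boundaries $A_j$ as walls, with a locally finite family of relatively compact collars. If $h$ is small in the Whitney $C^0$ topology, then as in (2.2) every weakly trapped surface in $\Sigma_h$ projects to a surface which meets some $A_j$.

Start with $h=0$ and treat the walls in turn. At stage $j$, first apply Lemma 6.2(b) to $A_j$. By compactness, $k_h$ is then positive on all steep planes in some layer $A_j\times[-\rho_j,\rho_j]$. Choose a finite set $E_j\subset A_j$ as in Lemma 6.3. Then apply Lemma 6.2(a) successively to the pins $\{x\}\times[-\rho_j,\rho_j]$, for $x\in E_j$. All of these deformations are supported in the collar of $A_j$.

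Each application makes $k_h$ positive on a new compact set of planes. By (6.4) we can keep it positive on the finitely many compact sets treated earlier. By Lemma 6.1, each application changes $h$ in $C^1$, and the data in $H^{3/2}\times H^{1/2}$, as little as we wish. Allow the $l$-th application a fraction $2^{-l}$ of the prescribed tolerances.

Each compact subset of $\Sigma$ is affected only finitely often. So the process converges to a smooth $h$ which satisfies (A), and $k_h>0$ on all the sets treated.

Suppose $S\subset\Sigma_h$ were weakly future trapped. It meets some $A_j$. By (6.2) it has no steep tangent plane in the layer about $A_j$, and it misses the pins there. This contradicts Lemma 6.3. ∎

## 7. The Threshold for Stability

**THEOREM 7.1.**

(A) *Let $(\gamma,K)$ be smooth data on a 3-manifold containing a closed future trapped surface $S$, and let $s>2$. Then every smooth pair $(\gamma',K')$ which is sufficiently close to $(\gamma,K)$ in $H^s\times H^{s-1}$, on a fixed neighborhood of $S$, contains a closed future trapped surface.*

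(B) *The Kruskal spacetime has a Cauchy surface which contains future trapped spheres and is a limit of Cauchy surfaces containing no closed weakly future trapped surface. The data converge in the fine $H^2\times H^1$ topology.*

**Proof of (A).** Passing to a double cover, we may assume that $S$ is two-sided. Pull back the data to $S\times[-r_0,r_0]$ by the normal exponential map. For small $r_0$, all the surfaces $S_r=S\times\{r\}$ satisfy $\theta_\pm\le-c<0$.

At each point, the expansions of $S_r$ for the new data are continuous functions of the values of $\gamma'$, $\partial\gamma'$ and $K'$ there. So it suffices to find one $r$ for which

$$F=\big(\gamma'-\gamma,\ \partial(\gamma'-\gamma),\ K'-K\big)$$

is uniformly small on $S_r$. Since $s-1>1$, the Sobolev embedding on the surface gives

$$\int_{-r_0}^{r_0}\sup_{S_r}|F|^2\,dr\ \le\ C\int_{-r_0}^{r_0}\|F\|_{H^{s-1}(S_r)}^2\,dr\ \le\ C'\|F\|^2_{H^{s-1}}.$$

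If the right side is small, such an $r$ exists. ∎

**Proof of (B).** We use the spherically symmetric maximal Cauchy surfaces of [E]. For $0<a<\frac{3\sqrt3}4m^2$, their data on $\mathbf R\times S^2$ are

$$\gamma=dz^2+r^2\sigma,\qquad K=\frac a{r^3}\,\big(2\,dz^2-r^2\sigma\big),\qquad\Big(\frac{dr}{dz}\Big)^2=1-\frac{2m}r+\frac{a^2}{r^4},$$

where $\sigma$ is the round metric. The sphere on which $r$ is smallest has $\theta_\pm=-2a/r^3<0$, so it is future trapped, as are the nearby spheres. On the other hand, $K$ has trace $a/r^3>0$ on every plane containing $\partial_z$.

Fix $\omega\in S^2$. Apply Lemma 6.2(a) successively to the pins $[j,j+1]\times\{\omega\}$, for $j\in\mathbf Z$, with locally finite supports as in the proof of Theorem 6.4. Each deformation has compact support. So by (6.4) we can keep $k_h$ positive on all planes containing $\partial_z$, and on the planes treated earlier. Only pins are used, so by Lemma 6.1 the data change arbitrarily little in the fine $H^2\times H^1$ topology.

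Suppose $S\subset\Sigma_h$ were a closed weakly future trapped surface. By (6.2) it is nowhere tangent to $\partial_z$. Its projection to $S^2$ is therefore a local diffeomorphism, and is onto by compactness. Hence $S$ meets the line $\mathbf R\times\{\omega\}$. There $k_h>0$ on every plane, which contradicts (6.2). ∎

## Appendix A. A Logarithmic Cutoff

Fix a smooth function $\phi:\mathbf R\to[0,1]$ with $\phi=0$ on $(-\infty,1]$ and $\phi=1$ on $[2,\infty)$. For $y\in\mathbf R^2$ and small $\epsilon>0$, set

$$\phi_\epsilon(y)=\phi\Big(\frac{\log|y|}{\log\epsilon}\Big),\qquad f_\epsilon(y)=\tfrac12|y|^2\,\phi_\epsilon(y).$$

Then $\phi_\epsilon=1$ for $|y|\le\epsilon^2$ and $\phi_\epsilon=0$ for $|y|\ge\epsilon$.

**Lemma A.1.** *As $\epsilon\to0$, we have $f_\epsilon\to0$ in $C^1$, and $\partial^2f_\epsilon-\phi_\epsilon I\to0$ uniformly. Moreover, $f_\epsilon\to0$ in $H^3(\mathbf R^2)$, and $f_\epsilon(\cdot\,,0)\to0$ in $H^{5/2}(\mathbf R)$.*

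**Proof.** For $k\ge1$ we have $|\partial^k\phi_\epsilon|\le C_k|y|^{-k}/|\log\epsilon|$. This gives the first two assertions. It also shows that $|\partial^3f_\epsilon|\le C/(|y|\,|\log\epsilon|)$, and $\partial^3f_\epsilon$ is supported in $\epsilon^2\le|y|\le\epsilon$. Hence

$$\int_{\mathbf R^2}|\partial^3f_\epsilon|^2\ \le\ \frac{C}{|\log\epsilon|^2}\int_{\epsilon^2}^{\epsilon}\frac{d\rho}\rho\ =\ \frac C{|\log\epsilon|}\ \longrightarrow\ 0.$$

The lower derivatives are bounded and their supports shrink to a point. So $f_\epsilon\to0$ in $H^3$. The last assertion follows from the trace theorem. ∎

## References

[AMMS] L. Andersson, M. Mars, J. Metzger and W. Simon, *The time evolution of marginally trapped surfaces*, Class. Quantum Grav. **26** (2009), 085018. arXiv:0811.4721.

[BH] C. Bär and B. Hanke, *Local flexibility for open partial differential relations*, Comm. Pure Appl. Math. **75** (2022), 1377–1415.

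[BeS] I. Bengtsson and J. M. M. Senovilla, *Region with trapped surfaces in spherical symmetry, its core, and their boundaries*, Phys. Rev. D **83** (2011), 044012.

[BS₁] A. N. Bernal and M. Sánchez, *Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes*, Comm. Math. Phys. **257** (2005), 43–50.

[BS₂] A. N. Bernal and M. Sánchez, *Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions*, Lett. Math. Phys. **77** (2006), 183–197.

[D₁] G. Dotti, *Black hole regions containing no trapped surfaces*, arXiv:2308.13950.

[D₂] G. Dotti, *Obstructions for trapped submanifolds*, arXiv:2504.01207.

[EM] Y. Eliashberg and N. Mishachev, *Introduction to the h-Principle*, Grad. Stud. Math. **48**, Amer. Math. Soc., 2002.

[E] F. Estabrook, H. Wahlquist, S. Christensen, B. DeWitt, L. Smarr and E. Tsiang, *Maximally slicing a black hole*, Phys. Rev. D **7** (1973), 2814–2817.

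[HL] F. R. Harvey and H. B. Lawson, Jr., *The restriction theorem for fully nonlinear subequations*, Ann. Inst. Fourier **64** (2014), 217–265.

[KRS] S. Klainerman, I. Rodnianski and J. Szeftel, *The bounded $L^2$ curvature conjecture*, Invent. Math. **202** (2015), 91–216.

[LM] J. Luk and G. Moschidis, *On the non-existence of trapped surfaces under low-regularity bounds*, arXiv:2204.09855.

[MS] M. Mars and J. M. M. Senovilla, *Trapped surfaces and symmetries*, Class. Quantum Grav. **20** (2003), L293–L300.

[N] J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. **60** (1954), 383–396.

[P] R. Penrose, *Gravitational collapse and space-time singularities*, Phys. Rev. Lett. **14** (1965), 57–59.

[SK] E. Schnetter and B. Krishnan, *Non-symmetric trapped surfaces in the Schwarzschild and Vaidya spacetimes*, Phys. Rev. D **73** (2006), 021502. arXiv:gr-qc/0511017.

[WI] R. M. Wald and V. Iyer, *Trapped surfaces in the Schwarzschild geometry and cosmic censorship*, Phys. Rev. D **44** (1991), R3719–R3722.
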